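\documentclass{article}
\usepackage{amsmath, amssymb, amsthm}

\newtheorem*{theorem}{Theorem}
\newtheorem*{fact}{Fact}
\newtheorem{lemma}{Lemma}

\newcommand{\Set}{\mathrm{Set}}
\newcommand{\Tot}{\mathrm{Tot}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\eps}{\mathrel{\varepsilon}}
\newcommand{\cat}{{}^{\frown}}
\newcommand{\nil}{\langle\,\rangle}

\begin{document}

\title{CZF and Second Order Arithmetic: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Lubarsky's theorem that CZF + full Separation and Second Order Arithmetic are equiconsistent is reduced to the realizability of two principles about sets of integers, each of which is checked in a few lines.
\end{abstract}

\section{Introduction}

Aczel's constructive set theory CZF \cite{aczel} allows Separation for bounded formulas only. Dropping that restriction gives CZF + full Separation, the intuitionistic theory with these axioms:
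\begin{itemize}
\item Extensionality: $a=b \leftrightarrow \forall x\,(x\in a\leftrightarrow x\in b)$.
\item Set Induction (Schema): $\forall x\,((\forall y\in x\;\phi(y))\to\phi(x))\to\forall x\,\phi(x)$.
\item Pairing and Union: $\{a,b\}$ and $\bigcup a$ exist.
\item Strong Infinity: there is a least set that contains $\emptyset$ and is closed under $x\mapsto x\cup\{x\}$.
\item Full Separation (Schema): $\{x\in a\mid\phi(x)\}$ exists, for every formula $\phi$.
\item Fullness: for all $a,b$ there is a $c$ such that every total relation from $a$ to $b$ includes a total relation from $a$ to $b$ that belongs to $c$.
\item Strong Collection (Schema): if $\forall x\in a\,\exists y\,\phi(x,y)$, then there is a $b$ with $\forall x\in a\,\exists y\in b\,\phi(x,y)$ and $\forall y\in b\,\exists x\in a\,\phi(x,y)$.
\end{itemize}
Its strength was determined by Lubarsky \cite{lubarsky}, confirming a conjecture of Rathjen.

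\begin{theorem}
CZF + full Separation is equiconsistent with Second Order Arithmetic, $Z_2$.
\end{theorem}

The substance of the theorem is the upper bound. Lubarsky obtains it by defining realizability for the language of set theory over well-founded trees. The clauses for $\in$ and $=$ are a simultaneous recursion on trees. The equality axioms and Set Induction call on the Recursion Theorem, and every set existence axiom needs a realizer. The longest case is Fullness, where a subtree is cut out of each total relation and must then be shown not to depend on that relation.

This note does without those steps by taking realizability out of the set theory. Let HAS be Second Order Arithmetic with intuitionistic logic. Write $Y^k$ for the $k$th slice of $Y$, and $\Tot(R,A)$ for $\forall n\,(n\in A\to\exists m\;(n,m)\in R)$. Let H be HAS together with
\begin{gather}
\exists Y\,\forall n\,\bigl(\exists X\,\phi(n,X)\to\exists k\,\phi(n,Y^k)\bigr),\tag{C}\\
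\forall A\,\exists F\,\forall R\,\bigl(\Tot(R,A)\to\exists e\,(\Tot(F^e,A)\wedge F^e\subseteq R)\bigr).\tag{F}
\end{gather}
In (C), $\phi$ is any formula, with parameters, in which $Y$ and $k$ are not free. Principle (F), which is classically false, says that countably many relations suffice to refine all the total relations on $A$.

Section 2 shows that in H the well-founded trees, taken up to bisimulation, satisfy CZF + full Separation. No realizers occur there. Section 3 shows that ordinary number realizability validates H. No trees occur there, and neither does transfinite recursion or the Recursion Theorem. Section 4 gives the usual argument for the lower bound. Apart from textbook material, we quote one result. It concerns classical arithmetic only, and \cite{lubarsky} starts from it as well.

\begin{fact}[{\cite[Section VII.6]{simpson}, \cite{KL}}]
If $Z_2$ is consistent, then so is $Z_2+\mathrm{AC}_\omega$, where $\mathrm{AC}_\omega$ is the schema $\forall k\,\exists X\,\phi(k,X)\to\exists Z\,\forall k\,\phi(k,Z^k)$.
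\end{fact}

The ingredients have a long history. Trees modulo bisimulation are the standard way to interpret set theory in classical arithmetic \cite[Section VII.3]{simpson}, and their constructive use goes back to Friedman \cite{friedman} and Aczel \cite{aczel}. The realizability is Kleene's, extended to HAS by Kreisel and Troelstra \cite{KT}. Indexing a full set by realizers, and obtaining Collection from $\mathrm{AC}_\omega$, are ideas taken from \cite{lubarsky}. Gambino and Aczel \cite{GA} and Miquel \cite{miquel} interpret set theories in type theories to which collection principles have been added. Closest in plan is the work of van den Berg and Moerdijk \cite{BM}. They verify categorical collection and fullness axioms for the subcountable maps of the effective topos, obtain a model of CZF + full Separation from the general theory of small maps, and relate it to the models of Lubarsky and Streicher \cite{streicher}. No new model is claimed here. What is offered is the reduction to (C) and (F), which carries out such a plan directly in arithmetic, without the categorical theory.

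\section{Interpreting CZF + full Separation in H}

NOTATION: HAS has variables for numbers and for collections of numbers, which we call \emph{reals}. Its atomic formulas are $t=u$ and $t\in X$, for numerical terms $t,u$. Its axioms are those for equality and successor, the defining equations of the primitive recursive functions, and Induction and Comprehension for all formulas. Adding classical logic gives $Z_2$. Reals are called equal if they have the same members, and equal reals are interchangeable in every formula.

We fix a primitive recursive pairing bijection $(m,n)$, with projections $\pi_0,\pi_1$, and put $Y^k=\{n\mid(k,n)\in Y\}$. Finite sequences of numbers are coded by numbers. In the rest of this section $s,t$ range over finite sequences, $\nil$ is the empty sequence, $s\cat t$ is concatenation, and $\langle i\rangle$ is shortened to $i$ in concatenations and subscripts.

We argue in H. A \emph{code} is a real whose members are non-empty sequences. (Think of a tree with its root left off, although closure under initial segments is never needed.) For a code $a$ let
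\[
|a|=\{i\mid\langle i\rangle\in a\},\qquad a_s=\{t\neq\nil\mid s\cat t\in a\}.
\]
Then $a_s$ is a code, $a_{\nil}=a$, and $(a_s)_t=a_{s\cat t}$. The intended members of $a$ are the $a_i$ with $i\in|a|$.

Conversely, let $x(i)$, $i\in I$, be a family of codes. By this we always mean that $i\in I$ and $t\in x(i)$ are given by formulas, parameters allowed. Comprehension gives the code
\[
[\,x(i)\mid i\in I\,]=\{\langle i\rangle\mid i\in I\}\cup\{i\cat t\mid i\in I,\ t\in x(i)\}.
\]
If $b$ is this code, then $|b|=I$, and $b_i=x(i)$ for $i\in I$. Since pairs are numbers, a family may also be indexed by pairs.

A real $X$ is \emph{inductive for $a$} if
\[
\forall s\,\bigl((\forall i\in|a_s|\;\;s\cat i\in X)\to s\in X\bigr).
\]
We call $a$ a \emph{set}, and write $\Set(a)$, if $a$ is a code and every real inductive for $a$ contains $\nil$.

\begin{lemma}\label{wf}
(a) Let $P$ be a formula such that $(\forall i\in|x|\;P(x_i))\to P(x)$ for all codes $x$. Then $P(a)$ for all sets $a$.

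(b) A code $a$ is a set if and only if $a_i$ is a set for every $i\in|a|$.
\end{lemma}

\begin{proof}
(a) The real $\{s\mid P(a_s)\}$ is inductive for $a$.

(b) Suppose the $a_i$, $i\in|a|$, are sets, and $X$ is inductive for $a$. For $i\in|a|$ the real $\{s\mid i\cat s\in X\}$ is inductive for $a_i$, so $\langle i\rangle\in X$. Hence $\nil\in X$.

For the converse let $P(x)$ be $\forall i\in|x|\;\Set(x_i)$. We have just seen that $P(x_i)$ implies $\Set(x_i)$, so (a) applies to $P$.
\end{proof}

A \emph{bisimulation} from a code $a$ to a code $b$ is a real $B$, viewed as a relation between sequences, such that $B(\nil,\nil)$ holds and $B(s,t)$ implies
\[
\forall i\in|a_s|\,\exists j\in|b_t|\;B(s\cat i,t\cat j)\quad\text{and}\quad
\forall j\in|b_t|\,\exists i\in|a_s|\;B(s\cat i,t\cat j).
\]
Write $a\approx b$ if there is one.

\begin{lemma}\label{bis}
The relation $\approx$ is an equivalence relation on codes, and $a\approx b$ is equivalent to
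\[
M(a,b):\qquad(\forall i\in|a|\,\exists j\in|b|\;a_i\approx b_j)\;\wedge\;(\forall j\in|b|\,\exists i\in|a|\;a_i\approx b_j).
\]
\end{lemma}

\begin{proof}
The identity relation is a bisimulation from $a$ to $a$, and converses and composites of bisimulations are bisimulations.

Let $B$ be a bisimulation from $a$ to $b$. Whenever $B(\langle i\rangle,\langle j\rangle)$ holds, the relation $\{(s,t)\mid B(i\cat s,j\cat t)\}$ is a bisimulation from $a_i$ to $b_j$. So $a\approx b$ implies $M(a,b)$.

Now assume $M(a,b)$, and let $B=\{(s,t)\mid M(a_s,b_t)\}$. Then $B(\nil,\nil)$. If $B(s,t)$ and $i\in|a_s|$, there is a $j\in|b_t|$ with $a_{s\cat i}\approx b_{t\cat j}$, and the previous paragraph gives $B(s\cat i,t\cat j)$. The other condition is symmetric, so $a\approx b$.
\end{proof}

Define $x\eps a$ to mean $\exists i\in|a|\;x\approx a_i$. We interpret a formula of set theory by letting its variables range over sets, and reading $=$ as $\approx$ and $\in$ as $\eps$. The result is a formula of H, so it may be used in Comprehension, Induction and (C). The empty code is a set, so the domain is inhabited. By Lemma \ref{wf}(b), for any family of sets $x(i)$, $i\in I$, the code $[\,x(i)\mid i\in I\,]$ is a set, and
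\begin{equation}\label{form}
y\eps[\,x(i)\mid i\in I\,]\;\leftrightarrow\;\exists i\in I\;y\approx x(i).
\end{equation}
We go through the axioms.

\begin{enumerate}
\item equality and extensionality

Since $\approx$ is an equivalence relation, $x\approx y$ and $x\eps a$ imply $y\eps a$. Now $M(a,b)$ says that $a_i\eps b$ for all $i\in|a|$ and $b_j\eps a$ for all $j\in|b|$. When $a$ and $b$ are sets, so are these $a_i$ and $b_j$, and hence $M(a,b)$ is equivalent to $\forall x\,(x\eps a\leftrightarrow x\eps b)$. Thus Lemma \ref{bis} is Extensionality.

It follows that $\eps$ respects $\approx$ on both sides, and so, by induction on formulas, does every interpreted formula $\phi$. In particular, for a set $a$,
\begin{equation}\label{bdd}
\begin{aligned}
(\forall x\eps a\;\phi(x))&\leftrightarrow\forall i\in|a|\;\phi(a_i),\\
(\exists x\eps a\;\phi(x))&\leftrightarrow\exists i\in|a|\;\phi(a_i).
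\end{aligned}
\end{equation}
We use (\ref{form}) and (\ref{bdd}) freely below.

\item set induction

Assume the antecedent of the axiom, and let $P(x)$ be $\Set(x)\to\phi(x)$. If $P(x_i)$ for all $i\in|x|$, and $x$ is a set, then these $x_i$ are sets and so satisfy $\phi$. Hence $\forall y\eps x\;\phi(y)$, and hence $\phi(x)$. By Lemma \ref{wf}(a), every set satisfies $\phi$.

\item pairing

Take $[a,b]=[\,x(i)\mid i<2\,]$, where $x(0)=a$ and $x(1)=b$. The ordered pair of $a$ and $b$ is then given explicitly by $\op(a,b)=[[a,a],[a,b]]$.

\item union

Take $[\,(a_i)_j\mid i\in|a|,\ j\in|a_i|\,]$. Its members are the $y$ with $\exists i\in|a|\;y\eps a_i$, that is, with $\exists x\eps a\;y\eps x$.

\item strong infinity

Let $w$ consist of all non-empty strictly decreasing sequences. Then $|w|=\mathbb N$, $|w_n|=\{i\mid i<n\}$, and $(w_n)_i=w_i$ for $i<n$. By Lemma \ref{wf}(b) and induction on $n$, each $w_n$ is a set, and so $w$ is a set. In the interpretation $w_0$ is empty and $w_{n+1}$ is $w_n\cup\{w_n\}$. Thus $w$ contains $\emptyset$ and is closed under successor. If $z$ is another such set, then $w_n\eps z$ for all $n$ by induction, so $z$ includes $w$.

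\item full separation

Take $[\,a_i\mid i\in|a|,\ \phi(a_i)\,]$. Since $\phi$ respects $\approx$, its members are the $x\eps a$ with $\phi(x)$.

\item fullness

Given sets $a$ and $b$, take $F$ as in (F) for $A=|a|$, and form the sets
\[
d(e)=[\,\op(a_i,b_j)\mid i\in|a|,\ j\in|b|,\ (i,j)\in F^e\,],\qquad c=[\,d(e)\mid e\in\mathbb N\,].
\]
Let the set $r$ be a total relation from $a$ to $b$, and put
\[
R=\{(i,j)\mid i\in|a|,\ j\in|b|,\ \op(a_i,b_j)\eps r\}.
\]
Then $\Tot(R,|a|)$, so there is an $e$ with $\Tot(F^e,|a|)$ and $F^e\subseteq R$. The inclusion shows that every member of $d(e)$ is a member of $r$. For each $i\in|a|$ there is a $j$ with $(i,j)\in F^e$, and $j\in|b|$ by the same inclusion. So $d(e)\eps c$ is a total relation from $a$ to $b$ included in $r$.

(If $c$ is required to consist of total relations only, cut it down by Separation. For the Subset Collection schema, argue in the same way with $b_j$ in place of $\op(a_i,b_j)$ in $d(e)$, and with the given formula $\phi(a_i,b_j,u)$ in place of $\op(a_i,b_j)\eps r$ in $R$.)

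\item strong collection

Suppose $\forall x\eps a\,\exists y\,\phi(x,y)$. Apply (C) to the formula $\Set(X)\wedge\phi(a_n,X)$. This gives a $Y$ such that for each $i\in|a|$ some $Y^k$ is a set with $\phi(a_i,Y^k)$. Let
\[
K=\{k\mid\Set(Y^k)\wedge\exists i\in|a|\;\phi(a_i,Y^k)\},\qquad b=[\,Y^k\mid k\in K\,].
\]
Then $\forall x\eps a\,\exists y\eps b\,\phi(x,y)$ by the choice of $Y$, and $\forall y\eps b\,\exists x\eps a\,\phi(x,y)$ by the definition of $K$.
\end{enumerate}

So if H is consistent, then so is CZF + full Separation.

\section{Interpreting H in Second Order Arithmetic}

We now argue classically, in $Z_2+\mathrm{AC}_\omega$. Write $en$ for the value of the $e$th partial recursive function at $n$, and $enr$ for $(en)r$. As usual $\lambda n.\tau$ is an index for $n\mapsto\tau$, computed from the other numerical variables of $\tau$.

To each formula $\phi$ of H we assign a formula $r\Vdash\phi$, following \cite{KT}. An assertion that $rn$ realizes something includes the assertion that $rn$ is defined.
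\begin{itemize}
\item $r\Vdash t=u$ iff $t=u$, and nothing realizes $\bot$.
\item $r\Vdash t\in X$ iff $(r,t)\in X$.
\item $r\Vdash\phi\wedge\psi$ iff $\pi_0r\Vdash\phi$ and $\pi_1r\Vdash\psi$.
\item $r\Vdash\phi\vee\psi$ iff either $\pi_0r=0$ and $\pi_1r\Vdash\phi$, or $\pi_0r=1$ and $\pi_1r\Vdash\psi$.
\item $r\Vdash\phi\to\psi$ iff $rq\Vdash\psi$ for every $q\Vdash\phi$.
\item $r\Vdash\forall n\,\phi(n)$ iff $rn\Vdash\phi(n)$ for every $n$.
\item $r\Vdash\exists n\,\phi(n)$ iff $\pi_1r\Vdash\phi(\pi_0r)$.
\item $r\Vdash\forall X\,\phi$ iff $\forall X\,(r\Vdash\phi)$, and $r\Vdash\exists X\,\phi$ iff $\exists X\,(r\Vdash\phi)$.
\end{itemize}

\begin{lemma}
For each theorem of H there is a number that, provably in $Z_2+\mathrm{AC}_\omega$, realizes its universal closure.
\end{lemma}

\begin{proof}
We use induction on derivations. By the clauses for $\forall$, the task is to compute a realizer from the free number variables, independently of the free real variables.

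\begin{enumerate}
\item logic and arithmetic

Kleene's soundness proof gives such realizers for the axioms of intuitionistic first order logic and arithmetic, including Induction, and shows that the rules preserve their existence. Its treatment of the schemas and rules does not depend on what realizes the atomic formulas, so it applies here unchanged; see \cite[Sections 1 and 7]{troelstra}.

The equality axiom $n=m\wedge n\in X\to m\in X$ is realized by $\lambda r.\pi_1r$. The axioms $\forall X\,\phi(X)\to\phi(Y)$ and $\phi(Y)\to\exists X\,\phi(X)$ are realized by $\lambda r.r$. In the two rules for real quantifiers, the realizer of the premise does not depend on the quantified variable, and so it realizes the conclusion.

\item comprehension

Given $\phi$, let $X=\{(r,n)\mid r\Vdash\phi(n)\}$. Then $n\in X$ and $\phi(n)$ have the same realizers, so $\lambda n.(\lambda r.r,\lambda r.r)$ realizes $\exists X\,\forall n\,(n\in X\leftrightarrow\phi(n))$.

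\item principle (C)

Let $\theta(r,n,X)$ be the formula $r\Vdash\phi(n,X)$. By classical logic and $\mathrm{AC}_\omega$ there is a $Z$ such that, for all $n$ and $r$,
\[
\exists X\,\theta(r,n,X)\;\to\;\theta(r,n,Z^{(n,r)}).
\]
Let $Y=\{(q,(k,i))\mid(q,i)\in Z^k\}$. The formula $\phi(n,Y^k)$ comes from $\phi(n,X)$ by replacing each $t\in X$ with $(k,t)\in Y$, and $q$ realizes the latter exactly when $(q,t)\in Z^k$. Hence $r\Vdash\phi(n,Y^k)$ is equivalent to $\theta(r,n,Z^k)$.

So if $r\Vdash\exists X\,\phi(n,X)$, then $((n,r),r)\Vdash\exists k\,\phi(n,Y^k)$. Thus (C) is realized by $\lambda n.\lambda r.((n,r),r)$.

\item principle (F)

Given $A$, let
\[
F=\{(r,(e,(n,m)))\mid r\Vdash n\in A,\ enr\text{ is defined},\ \pi_0(enr)=m\}.
\]
The three conditions displayed thus express $r\Vdash(n,m)\in F^e$. Now let $R$ be arbitrary, and suppose $e\Vdash\Tot(R,A)$. Then whenever $r\Vdash n\in A$, the value $enr$ is defined, and for $m=\pi_0(enr)$ we have both
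\[
r\Vdash(n,m)\in F^e\qquad\text{and}\qquad\pi_1(enr)\Vdash(n,m)\in R.
\]
By the first of these,
\[
u_e=\lambda n.\lambda r.(\pi_0(enr),r)\quad\text{realizes}\quad\Tot(F^e,A).
\]
By the second, together with the definition of $F$,
\[
v_e=\lambda p.\lambda r.\pi_1(e(\pi_0p)r)\quad\text{realizes}\quad\forall p\,(p\in F^e\to p\in R).
\]
So $\lambda e.(e,(u_e,v_e))$, which depends on neither $A$ nor $R$, realizes (F).\qedhere
\end{enumerate}
\end{proof}

Since nothing realizes $\bot$, a contradiction in H yields one in $Z_2+\mathrm{AC}_\omega$. By the Fact and Section 2, if $Z_2$ is consistent, then so is CZF + full Separation.

\section{Interpreting $Z_2$ in CZF + full Separation}

This direction is standard, and we follow \cite{lubarsky}. In CZF the set $\omega$ given by Strong Infinity satisfies the successor axioms and admits definitions by primitive recursion \cite{AR}. Let number variables range over $\omega$, and real variables over its subsets. Full Separation gives Comprehension and, together with the minimality of $\omega$, Induction. This interprets HAS.

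To pass from HAS to $Z_2$, use the G\"odel--Gentzen translation $\phi^N$, which puts $\neg\neg$ in front of every atomic, disjunctive and existential subformula of $\phi$. It takes classical derivations to intuitionistic ones, and $\neg\neg\phi^N\leftrightarrow\phi^N$ holds intuitionistically. The equality, successor and recursion axioms imply their translations, and an instance of Induction translates to an instance of Induction. For Comprehension, the real $X=\{n\mid\phi^N(n)\}$ satisfies $\forall n\,(\neg\neg\,n\in X\leftrightarrow\phi^N(n))$, as required. So if CZF + full Separation is consistent, then so is $Z_2$. This completes the proof of the Theorem.

\end{document}
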